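\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Lower Bounds for Sparse Johnson-Lindenstrauss Sketches\\ with Arbitrary Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Sparse Johnson-Lindenstrauss Transform} hashes each input coordinate to $s=O(\eps^{-1}\log 1/\delta)$ counters. Known lower bounds on $s$ assume that the counters are themselves the embedding. They leave open that a much sparser sketch could be decoded into an embedding, by a fast transform or by a robust non-linear map. Indeed, a median of the same counters estimates distances with a factor $1/\eps$ fewer updates.

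We prove lower bounds that hold for every decoder into Hilbert space, linear or not, with unlimited running time and output dimension. Let $m=\eps^{-2}\log 1/\delta$, let there be $M\ge m$ counters, and let $\delta$ be polynomially small in $M$. For fully random hashing we show $s=\Omega(\eps^{-1}\log(1/\delta)/\log(2+M/m))$, which is tight. The bound $s=\Omega(\eps^{-1})$ persists as soon as \emph{either} the signs \emph{or} the hash values are 4-wise independent. In the second case the weights may be arbitrary real numbers. With $O(m)$ counters and unit updates we get a bound polynomial in $m$ without any assumption on the hashing.
\end{abstract}

\section{Introduction}

Many algorithms for high-dimensional data begin by mapping their input to a short vector with nearly the same Euclidean geometry. The map can be chosen without looking at the data.

\begin{lemma}[\cite{JL84}]
For $0<\eps,\delta<1/2$ and every $u$, there is a random matrix $A$ with $u$ columns and $O(\eps^{-2}\log1/\delta)$ rows such that every $w\in\R^u$ satisfies $\Pr\bigl[\,|\norm{Aw}_2^2-\norm w_2^2|>\eps\norm w_2^2\,\bigr]\le\delta$.
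\end{lemma}

For large $u$ the number of rows is optimal~\cite{JW13,KMN11}. This paper is about the time spent per non-zero entry of $w$. Throughout, logarithms are natural and
\[
p=\log(1/\delta),\qquad m=\eps^{-2}p .
\]

\paragraph*{Sparse Johnson-Lindenstrauss Transform.}
Kane and Nelson~\cite{KN14} obtain $O(m)$ rows with $s=O(p/\eps)$ non-zeros per column. Each coordinate is added, with a random sign, to $s$ counters selected by a hash function. Using $M$ counters, where $M/m$ is at least a suitable constant, the sparsity drops to
\begin{equation}\label{eq:upper}
s=O\Bigl(\frac{p}{\eps\log(2+M/m)}\Bigr)
\end{equation}
as long as $M\le1/\delta$~\cite{Cohen16,Jag19}. Houen and Thorup~\cite{HT23} showed that the counters and signs can be found with Mixed Tabulation, a practical constant-time hash function. With hashing that cheap, the cost that remains is the number $s$ of counter updates.

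\paragraph*{Using a Decoder.}
Nelson and Nguyen~\cite{NN13} proved that an embedding matrix with $O(m)$ rows needs $\Omega(p/(\eps\log1/\eps))$ non-zeros in some column. An algorithm, however, need not output its counters. It may process them further, and this costs time that is independent of the number of non-zeros in the input. It could apply a Fast Johnson-Lindenstrauss Transform~\cite{AC09}, or try to undo the collisions.

There is a concrete reason to expect a gain. The counters form $s$ CountSketches~\cite{CCF04}, each of which estimates a squared distance within $1\pm\eps$ except with probability $2s/(\eps^2M)$~\cite{TZ12}. The median of these estimates fails with probability at most $\delta$ already for $s=O(p/\log(2+M/m))$. This beats~\eqref{eq:upper} by a factor $1/\eps$. But the median does not produce Euclidean vectors, so it cannot be handed to an algorithm that expects them. Hence we ask:
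\begin{center}
\emph{Can a sketch that is sparser than the Sparse Johnson-Lindenstrauss Transform\\ be decoded into a Euclidean embedding?}
\end{center}

\paragraph*{Our Contributions.}
For randomly hashed sketches the answer is no, whatever the decoder does. We prove the following bounds, stated formally in Theorem~\ref{thm:main}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Sketch & Updates per coordinate\\\hline
fully random hash values and signs & $\Omega\bigl(\eps^{-1}p/\log(2+M/m)\bigr)$\\
any hash function, 4-wise independent signs & $\Omega\bigl(\eps^{-1}p/\log M\bigr)$\\
4-wise independent hash function, any real weights & $\Omega\bigl(\eps^{-1}\sqrt{p/\log M}\bigr)$\\
any sketch with unit updates and $O(m)$ counters & $(\eps^{-1}p/\log M)^{\Omega(1)}$\\\hline
\end{tabular}
\end{center}
The first bound matches~\eqref{eq:upper}. So on the same counters, embedding into Euclidean space costs a factor $\Omega(1/\eps)$ more updates than estimating Euclidean distances. The second bound is tight when $M\ge m^{1+\Omega(1)}$, and the third is tight if in addition $\delta=M^{-\Theta(1)}$. The fourth allows any correlation among hash values and signs. To our knowledge, no lower bound polynomial in $1/\eps$ was stated before for sketches with unrestricted decoders, even linear ones.

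The proofs rest on two tools. The first replaces any decoder by a linear one (Theorem~\ref{thm:linear}). The second handles linear decoders with no bound on their coefficients (Lemma~\ref{lem:technical}).

\subsection{Johnson-Lindenstrauss Sketches}

\begin{definition}
An \emph{$(\eps,\delta)$-JL sketch} with $M$ counters is a random pair $(C,f)$, where $C\in\R^{M\times u}$ and $f\colon\R^M\to\ell_2$, such that for all $w,w'\in\R^u$,
\begin{equation}\label{eq:jl}
\bigl|\norm{f(Cw)-f(Cw')}_2^2-\norm{w-w'}_2^2\bigr|\le\eps\norm{w-w'}_2^2
\end{equation}
holds with probability at least $1-\delta$. The \emph{decoder} $f$ may depend on $C$ in any way. We only assume that it is jointly measurable in the randomness and its argument.
\end{definition}

We call the indices $x\in[u]$ \emph{keys}. A sketch is \emph{$s$-sparse} if column $x$ of $C$ has weights $\sigma(i,x)$ in distinct rows $h(i,x)$, for $i\in[s]$, and zeros elsewhere. It is in \emph{block form} if the rows are $[s]\times[q]$, with $M=sq$, and the $i$th weight is in row $(i,h(i,x))$ for a function $h\colon[s]\times[u]\to[q]$. The transform studied in~\cite{KN14,HT23} is the block form with $\sigma(i,x)=\pm1$ and the decoder $f(z)=z/\sqrt s$.

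\subsection{Scope of the Bounds}

The assumption that $\delta$ is polynomially small in $M$ is needed, since a single CountSketch achieves $s=1$ when $\delta\ge2/(\eps^2M)$.

Our results fall short of a lower bound for all algorithms, in three ways. They say nothing about sketches with polynomially more than $m$ counters in which \emph{both} the hash function and the weights are highly structured, and we do not claim that our bounds extend to those. They do not cover algorithms that share work between coordinates. Finally, for arbitrary sparse matrices with $O(m)$ rows they do not close the $\log(1/\eps)$ gap between~\cite{KN14} and~\cite{NN13}.

\section{Related Work}

\paragraph*{Sparsity Lower Bounds.}
The closest work treats the identity decoder. Kane and Nelson~\cite{KN14} showed that the analysis of their own constructions is tight, using pairs of keys with unusually many collisions. Our first bound uses the same pairs. Nelson and Nguyen~\cite{NN13} treat all sparse matrices by grouping columns that share a heavy row, and H{\o}gsgaard et al.~\cite{HKLNS23} extend their bound to inputs of lower dimension.

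\paragraph*{Time Lower Bounds and Batching.}
Fandina, H{\o}gsgaard and Larsen~\cite{FHL23} give a barrier for embedding dense vectors by linear algorithms. Larsen, Nelson and Nguyen~\cite{LNN15} bound the update time of non-adaptive streaming algorithms for estimation problems. For the Euclidean norm such bounds cannot grow polynomially in $1/\eps$, because of the median. Fast matrix multiplication can speed up sketches by batching~\cite{AY20,FW26}, which is outside our model.

\paragraph*{Linear Data Structures.}
A factorization $A=BC$ with sparse $C$ is a static linear data structure for $A^T$. Strong lower bounds for explicit matrices in that model are a long-standing problem connected to matrix rigidity~\cite{DGW19}. Golovnev, Posobin, Regev and Weinstein~\cite{GPRW20} proved a polynomial bound for a range counting problem with linear space and integer coefficients, using compressed sensing matrices. Our fourth bound is in the same regime and close in spirit, but it applies to every JL sketch.

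\paragraph*{Origins of the Techniques.}
Linearizing a map into Hilbert space through positive definite functions goes back to Aharoni, Maurey and Mityagin~\cite{AMM85}, and it was applied to sketching in~\cite{AKR15}. We need a version that keeps the matrix $C$, loses only a constant factor in $\eps$, and tolerates failures. Scaling a sparse matrix to control its spectrum comes from the rank bounds for design matrices~\cite{BDWY11,DSW14}. Counting small eigenvalues of an integer matrix through its determinant is an idea of L\"uck~\cite{Luck94}. Gaussian test vectors were used by Larsen and Nelson~\cite{LN16} to bound the target dimension.

\subsection{Preliminaries}

We write $\norm\cdot$ for the Euclidean and the operator norm, and $\norm\cdot_F$ for the Frobenius norm. Independent hash values and signs are always uniform. For a matrix $A$, let $G=A^TA$. We say that $A$ is a \emph{$(2k,\eta)$-restricted isometry} if $\norm{G_{TT}-I}\le\eta$ for all sets $T$ of at most $2k$ keys.

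\begin{lemma}\label{lem:rip}
Let $A$ be a $(2k,\eta)$-restricted isometry with $\eta\le1/2$. For all vectors $a,\rho$ and keys $x$,
\begin{align}
\norm{Aa}^2&\le2\norm a^2+\tfrac{2\eta}{k}\norm a_1^2,\label{eq:r1}\\
\sum_{y\ne x}\rho_y^2G_{xy}^2&\le\eta^2\bigl(\norm\rho_\infty^2+\norm\rho^2/k\bigr).\label{eq:r2}
\end{align}
\end{lemma}
\begin{proof}
Sort the entries of $a$ by magnitude and cut them into groups $a^1,a^2,\dots$ of size $k$. Then $\norm{a^{i+1}}\le\norm{a^i}_1/\sqrt k$, so
\[
\norm{Aa}^2-\norm a^2\le\eta\Bigl(\sum_i\norm{a^i}\Bigr)^2\le\eta\bigl(\norm a+\norm a_1/\sqrt k\bigr)^2,
\]
which gives~\eqref{eq:r1}. The $k$ largest values $G_{xy}^2$ with $y\ne x$ sum to at most $\eta^2$. Each of the others is therefore at most $\eta^2/k$, which gives~\eqref{eq:r2}.
\end{proof}

We also use the following theorem on packing bases.

\begin{lemma}[\cite{Edmonds65}]\label{lem:edmonds}
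A finite family $X$ of vectors contains $J$ disjoint bases of its span if and only if $|X\setminus Y|\ge J(\rank X-\rank Y)$ for every $Y\subseteq X$.
\end{lemma}

\section{Overview of the Analysis}

We first remove the non-linearity. Compose $w\mapsto f(Cw)$ with the feature map of the Gaussian kernel, so that failures have bounded effect, and multiply by a wide Gaussian window. The Fourier spectrum of the result is a probability measure on the row space of $C$. By~\eqref{eq:jl}, its characteristic function is close to $1-\norm z^2/2$ over a polynomial range of scales. After we cut off its tail, its covariance is a quadratic form that factors through $C$ and approximates $\norm z^2$. This gives a linear decoder $B$, and $A=BC$ is a restricted isometry on a polynomial number of keys.

If $B$ were bounded, we could now argue as in~\cite{NN13}. Each column of $A$ would correlate with one of its $s$ counters, and keys that share a counter would correlate with each other. But a column of $A$ may be a small difference of huge columns of $B$. Such cancellation lives in the directions where $C$ has small non-zero singular values. A restricted isometry spreads its columns over many dimensions, so cancellation can only help if there are many such directions. It therefore suffices to \emph{count} the small singular values of $C$.

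We may rescale counters and keys before counting. With random signs there are then no small singular values. With a random hash function and arbitrary weights, a suitable scaling leaves $O(s^2)$ of them. For an integer matrix, a determinant shows that only a small fraction are below $s^{-O(1)}$.

\section{Technical Results}

\paragraph*{Linearization.}
The first result holds for every sketch, sparse or not.

\begin{theorem}\label{thm:linear}
Let $(C,f)$ be an $(\eps,\delta)$-JL sketch on $\R^u$ with $\eps\le1/2$. There is a matrix $B$, determined by $(C,f)$, such that for every unit vector $z$,
\[
\Pr\bigl[\,|\norm{BCz}^2-1|>12\eps\,\bigr]\le7u^2\eps^{-4}\delta .
\]
\end{theorem}

\paragraph*{Linear Decoders.}
The second result is deterministic and assumes nothing about $B$.

\begin{lemma}\label{lem:technical}
Let $A=BC$ be a $(2k,\eta)$-restricted isometry with $\eta\le1/2$, where $C$ has at most $s$ non-zeros per column. Let $\widetilde C=\Gamma CD$, where $\Gamma$ is an invertible diagonal matrix and $D=\diag(\rho)\ne0$. Suppose that
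\begin{enumerate}
\item the rows of $\widetilde C$ have norm at most $1$, and its columns have squared norm at most $\nu$;
\item $\widetilde C\widetilde C^T$ has at most $K$ eigenvalues in the open interval $(0,\theta)$.
\end{enumerate}
Then
\begin{equation}\label{eq:technical}
\frac12\le\sqrt K\,\frac{\norm{DGD}_F}{\norm\rho^2}+\frac2\theta\Bigl(\nu+\frac{\eta s}k\Bigr).
\end{equation}
\end{lemma}

\paragraph*{The Main Result.}
All implied constants below are universal.

\begin{theorem}\label{thm:main}
There is a universal constant $c_0$ with the following property. Let $(C,f)$ be an $(\eps,\delta)$-JL sketch on $\R^u$ with $M$ counters, where
\[
\eps\le1/c_0,\qquad M\ge m,\qquad \delta\le M^{-c_0},\qquad u\ge M^6 .
\]
\begin{enumerate}
\item If the sketch is $s$-sparse in block form, $h$ and the signs $\sigma$ are fully random and independent, and $u\ge1/\delta$, then $s=\Omega\bigl(\eps^{-1}p/\log(2+M/m)\bigr)$.
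\item If the sketch is $s$-sparse and the weights $\sigma$ are 4-wise independent signs that are independent of $h$, then $s=\Omega(\eps^{-1}p/\log M)$. Here $h$ is arbitrary.
\item If the sketch is $s$-sparse in block form and $h$ is 4-wise independent, then $s=\Omega\bigl(\eps^{-1}\sqrt{p/\log M}\bigr)$. Here the weights are arbitrary real numbers and may depend on $h$.
\item If $C$ has integer entries, each column has $\ell_1$-norm at most $s$, and $M\le\kappa m$, then $s=\Omega\bigl((\eps^{-1}p/\log M)^{1/(c_0\kappa)}\bigr)$.
\end{enumerate}
\end{theorem}

\section{Analysis of Decoders}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $(C,f)$ for the moment, and put $F(w)=f(Cw)$. Let $V$ be the row space of $C$ and let $P$ be the orthogonal projection onto $V$, so that $F=F\circ P$. Let $\phi$ be the continuous feature map of the Gaussian kernel. It takes values in a separable Hilbert space and satisfies $\ip{\phi(a)}{\phi(b)}=e^{-\norm{a-b}^2/2}$ for $a,b\in\ell_2$.

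Let $g^2$ be the density of the Gaussian distribution on $V$ with covariance $\eps^{-1}I$, where $g>0$. The vector-valued function $\Psi=g\cdot(\phi\circ F)$ on $V$ has $L^2$-norm $1$. By Plancherel's theorem, the squared norm of its Fourier transform is the density of a probability measure $\mu$ on $V$, and for every $z\in\R^u$,
\[
\varphi(z):=\int\cos\ip\xi z\,d\mu(\xi)=\int_V\ip{\Psi(y+Pz/2)}{\Psi(y-Pz/2)}\,dy .
\]
(If $V=\{0\}$, let $\mu$ be the point mass.) We have $g(y+a/2)g(y-a/2)=g(y)^2e^{-\eps\norm a^2/8}$. So, with $Y\sim N(0,\eps^{-1}I_u)$,
\[
\varphi(z)=e^{-\eps\norm{Pz}^2/8}\,\E_Y\exp\bigl(-\tfrac12\norm{F(Y+z/2)-F(Y-z/2)}^2\bigr).
\]
Let $\beta(z)$ be the probability over $Y$ that the pair $Y\pm z/2$ violates~\eqref{eq:jl}. Using $a-a^2/2\le1-e^{-a}\le a$, we get
\begin{equation}\label{eq:char}
\bigl|1-\varphi(z)-\tfrac12\norm z^2\bigr|\le\eps\norm z^2+\beta(z)\qquad\text{whenever }\norm z^2\le\eps .
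\end{equation}
By Fubini's theorem, the expectation of $\beta(z)$ over the sketch is at most $\delta$ for every $z$.

We now cut off the tail of $\mu$. Put $R=2\sqrt u/\eps$ and $\Xi=\{\xi:\norm\xi_\infty\le R\}$. The quantity $R\int_0^{2/R}(1-\cos\tau a)\,d\tau$ is non-negative for all $a$, and it is at least $1$ for $|a|\ge R$. Together with~\eqref{eq:char} this gives
\[
\mu(\Xi^c)\le\sum_{x\in[u]}R\int_0^{2/R}\bigl(1-\varphi(\tau e_x)\bigr)\,d\tau\le\frac{8u}{3R^2}+\bar\beta\le\eps^2+\bar\beta,
\]
where $\bar\beta=\sum_xR\int_0^{2/R}\beta(\tau e_x)\,d\tau$ has expectation at most $2u\delta$. Define
\[
Q(z)=\int_\Xi\ip\xi z^2\,d\mu(\xi).
\]
This is a positive semidefinite quadratic form, and it vanishes on $\ker C$ because $\mu$ lives on $V$. Hence $Q(z)=\norm{BCz}^2$ for a matrix $B$ that does not depend on $z$.

Fix a unit vector $z$, and let $\tau_1=\sqrt\eps$ and $\tau_0=\sqrt\eps/(R\sqrt u)=\eps^{3/2}/(2u)$. By Markov's inequality, except with probability $7u^2\eps^{-4}\delta$ we have
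\[
\bar\beta\le\eps^2,\qquad\beta(\tau_1z)\le\eps^2,\qquad\beta(\tau_0z)\le\eps\tau_0^2 .
\]
Assume this. The large scale gives a lower bound on $Q(z)$. Since $1-\cos a\le\min\{a^2/2,2\}$,
\[
\tfrac\eps2-2\eps^2\le1-\varphi(\tau_1z)\le\tfrac\eps2Q(z)+2\mu(\Xi^c)\le\tfrac\eps2Q(z)+4\eps^2,
\]
so $Q(z)\ge1-12\eps$. The small scale gives an upper bound. On $\Xi$ we have $|\tau_0\ip\xi z|\le\sqrt\eps$, and $1-\cos a\ge\frac{a^2}2(1-\frac{a^2}{12})$. Therefore
\[
\tfrac{\tau_0^2}2\bigl(1-\tfrac\eps{12}\bigr)Q(z)\le1-\varphi(\tau_0z)\le\tfrac{\tau_0^2}2+2\eps\tau_0^2,
\]
so $Q(z)\le1+5\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:technical}]
Let $Y=AD=B\Gamma^{-1}\widetilde C$. The rows of $Y$ lie in the row space of $\widetilde C$. Let $\Pi$ be the projection onto the eigenvectors of $\widetilde C^T\widetilde C$ with eigenvalues in $(0,\theta)$. It has rank at most $K$. Every $y$ in the row space satisfies $\norm y^2\le\norm{\Pi y}^2+\theta^{-1}\norm{\widetilde Cy}^2$. Summing over the rows of $Y$,
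\[
\norm Y_F^2\le\tr(\Pi Y^TY)+\theta^{-1}\norm{Y\widetilde C^T}_F^2 .
\]
The left side equals $\sum_x\rho_x^2G_{xx}\ge\norm\rho^2/2$. By Cauchy--Schwarz, the trace is at most $\sqrt K\norm{DGD}_F$.

Column $j$ of $Y\widetilde C^T$ is $Aa^j$, where $a^j_x=\rho_x\widetilde C_{jx}$. The bound on the columns of $\widetilde C$ gives $\sum_j\norm{a^j}^2\le\nu\norm\rho^2$. The bound on its rows and Cauchy--Schwarz give
\[
\sum_j\norm{a^j}_1^2\le\sum_j\sum_{x:\,\widetilde C_{jx}\ne0}\rho_x^2\le s\norm\rho^2 .
\]
Thus $\norm{Y\widetilde C^T}_F^2\le2(\nu+\eta s/k)\norm\rho^2$ by~\eqref{eq:r1}. Dividing by $\norm\rho^2$ finishes the proof.
\end{proof}

\section{Analysis of Sparse Sketches}

This section proves Theorem~\ref{thm:main}. We take $c_0$ as large as needed. In particular $p$ and $M\ge\eps^{-2}p$ are large. Restricting a sketch to a subset of the keys preserves all hypotheses other than the lower bounds on $u$.

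\subsection{Reduction to Restricted Isometries}

For parts 2--4 we restrict to $u=M^6$ keys. We let $A=BC$ be given by Theorem~\ref{thm:linear}, and we set
\[
k=\Bigl\lfloor\frac p{100\log M}\Bigr\rfloor\ge1,\qquad\eta=25\eps .
\]
The failure probability in Theorem~\ref{thm:linear} is at most $7M^{14}\delta\le\sqrt\delta$.

\begin{lemma}\label{lem:net}
With probability at least $0.99$, $A$ is a $(2k,24\eps)$-restricted isometry.
\end{lemma}
\begin{proof}
We use the net argument of~\cite{BDDW08}. For each set $T$ of $2k$ keys, take a $1/4$-net of the unit sphere of $\R^T$ with at most $9^{2k}$ points. There are at most $(9u)^{2k}\le\delta^{-1/4}$ points in total. Except with probability $\delta^{1/4}$, each of them satisfies $|z^T(G-I)z|\le12\eps$. The norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on a $1/4$-net.
\end{proof}

In each part we will fix an outcome for which this event holds along with further events of joint probability at least $0.9$.

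\subsection{Random Signs}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Condition on $h$. As long as some counter is used by at least one and fewer than $u/(2M)$ of the remaining keys, delete those keys. Each counter causes at most one such step, so the set $X$ of surviving keys has size at least $u/2$. It depends only on $h$.

Let $d_j$ be the number of keys of $X$ that use counter $j$, and let $d_{jj'}$ be the number that use both $j$ and $j'$. Each $d_j$ is zero or at least $u/(2M)$. Let $\rho$ be the indicator vector of $X$, and let $\Gamma_{jj}=\max\{d_j,1\}^{-1/2}$. The rows of $\widetilde C=\Gamma CD$ have norm $0$ or $1$, and we may take $\nu=2sM/u\le2M^{-4}$.

On the non-zero rows, $\widetilde C\widetilde C^T=I+E$ where $E$ has zero diagonal. The entry $E_{jj'}$ is a sum of $d_{jj'}$ products of two signs, divided by $\sqrt{d_jd_{j'}}$. By 4-wise independence the products are uncorrelated, so
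\[
\E\norm E_F^2=\sum_{j\ne j'}\frac{d_{jj'}}{d_jd_{j'}}\le us^2\Bigl(\frac{2M}u\Bigr)^2\le\frac4{M^2}.
\]
Hence $\norm E\le1/2$ with probability at least $0.9$. Lemma~\ref{lem:technical} with $K=0$ and $\theta=1/2$ gives $1/2\le4(\nu+\eta s/k)$. Thus $s=\Omega(k/\eps)$.
\end{proof}

\subsection{Fully Random Hashing}

To replace $\log M$ by $\log(2+M/m)$ we use more keys, and we average over the pairs that collide unusually often.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
If $q<1/\eps$, then $s=M/q>\eps m=p/\eps$ and we are done. So let $q\ge1/\eps$.

This time restrict to $u=\lceil\delta^{-1/10}\rceil$ keys and take $B$ from Theorem~\ref{thm:linear}. The failure probability there is at most $\delta^{0.7}$. Let $W=B^TB$, and let $c_x$ be column $x$ of $C$. A union bound over the $u^2$ vectors $e_x$ and $(e_x\pm e_y)/\sqrt2$ shows that with probability at least $0.99$,
\begin{equation}\label{eq:incoherent}
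c_x^TWc_x\ge1/2\quad\text{and}\quad|c_x^TWc_y|\le12\eps\qquad\text{for all }x\ne y .
\end{equation}

Two keys \emph{agree} in block $i$ if they have the same hash value and the same sign there. This happens with probability $1/(2q)$. Put $a=\lceil500\eps s+s/q\rceil\le s$, and call a pair of distinct keys \emph{close} if they agree in exactly $a$ blocks. A given pair is close with probability
\[
\pi=\binom sa(2q)^{-a}\Bigl(1-\frac1{2q}\Bigr)^{s-a}\ge\Bigl(\frac s{2qa}\Bigr)^ae^{-s/q}.
\]

We claim that $\pi<u^{-1/4}$. Suppose not, and consider
\[
\Sigma_0=\frac1u\sum_xc_xc_x^T,\qquad\Sigma_1=\frac1{\pi u(u-1)}\sum_{(x,y)\text{ close}}c_xc_y^T,
\]
where the second sum is over ordered pairs. Clearly $\E\Sigma_0=I/q$. To compute $\E\Sigma_1$, condition on $(x,y)$ being close. The off-diagonal blocks of $c_xc_y^T$ have mean zero, because flipping both signs in one block preserves the distribution. A diagonal block has mean $I/q$ if the keys agree there. Its mean for independent keys is zero, so it has mean $-I/(q(2q-1))$ if they do not agree. Therefore
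\[
\E\Sigma_1=\frac\alpha qI,\qquad\alpha=\frac as-\frac{s-a}{s(2q-1)}\ge500\eps .
\]

Terms that involve disjoint sets of keys are independent. Hence every entry of $\Sigma_0$ and $\Sigma_1$ has variance at most $4/(\pi^2u)\le4u^{-1/2}$. Since $u\ge M^{c_0/10}$, with probability at least $0.99$ both matrices are within $\eps/q$ of their means in Frobenius norm. By Markov's inequality, with probability at least $0.9$ there are at most $10\pi u(u-1)$ close ordered pairs. Fix an outcome for which these events and~\eqref{eq:incoherent} hold. As $W$ is positive semidefinite,
\[
\frac12\le\tr(W\Sigma_0)\le(1+\eps)\frac{\tr W}q,\qquad499\eps\,\frac{\tr W}q\le\tr(W\Sigma_1)\le120\eps .
\]
The first chain gives $\tr W/q\ge1/4$, which contradicts the second. This proves the claim.

It follows that $a\log(2qa/s)+s/q>p/40$. By part 2 we have $\eps s=\Omega(1)$, so $a=O(\eps s)$. Write $y=\eps s/p$, so that $\eps q=M/(my)$. We obtain
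\[
y\log\Bigl(2+\frac M{my}\Bigr)=\Omega(1).
\]
Since $y\log(1/y)\to0$ as $y\to0$, this forces $y=\Omega(1/\log(2+M/m))$.
\end{proof}

\subsection{Arbitrary Weights}

Here $C$ may be extremely ill-conditioned. We first balance its weights.

\begin{lemma}\label{lem:scaling}
Let $C$ be a real matrix. There are positive numbers $\gamma_j$ and $\rho_x$ such that $\widehat C_{jx}=\gamma_jC_{jx}\rho_x$ has the following property: the squared norm of each row and each column equals its number of non-zeros.
\end{lemma}
\begin{proof}
Minimize $\sum(C_{jx}^2e^{\alpha_j+\beta_x}-\alpha_j-\beta_x)$, where the sum is over the non-zero entries. The vector of sums $\alpha_j+\beta_x$ ranges over a linear space, and the objective tends to infinity with the norm of this vector. So the minimum is attained. Take $\gamma_j=e^{\alpha_j/2}$ and $\rho_x=e^{\beta_x/2}$. The claim says that the partial derivatives vanish.
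\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 3]
Let $d_j$ be the number of keys hashed to counter $j$, and let $d_{jj'}$ be the number hashed to both $j$ and $j'$. By 4-wise independence and Chebyshev's inequality, except with probability $5M^4/u$,
\[
d_j\ge\frac u{2q}\quad\text{and}\quad d_{jj'}\le\frac{2u}{q^2}\qquad\text{for all }j\ne j' .
\]
Fix such an outcome for which Lemma~\ref{lem:net} also applies. Replace every zero weight $\sigma(i,x)$ by a tiny non-zero number, keeping $B$ fixed. For a small enough change, $BC$ is a $(2k,\eta)$-restricted isometry.

Apply Lemma~\ref{lem:scaling}. Row $j$ of $\widehat C$ has squared norm $d_j$, and each column has squared norm $s$. Let $C'$ be $\widehat C$ with row $j$ divided by $\sqrt{d_j}$. Its rows are unit vectors, and its columns have squared norm at most $\nu=2M/u$. Write $C'C'^T=I+E$. By Cauchy--Schwarz,
\[
\norm E_F^2\le\sum_{j\ne j'}\frac{d_{jj'}}{d_jd_{j'}}\sum_x\widehat C_{jx}^2\widehat C_{j'x}^2\le\frac8u\sum_x\Bigl(\sum_j\widehat C_{jx}^2\Bigr)^2=8s^2 .
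\]
So at most $32s^2$ eigenvalues of $C'C'^T$ are below $1/2$.

The scaling $\rho$ could be dominated by a few keys, which would make the first term of~\eqref{eq:technical} too large. We therefore flatten it. Let $N=\lceil k/\eps^2\rceil\le2M$, and lower the $N$ largest entries of $\rho$ to the value of the $N$th largest. Call the new vector $\rho$ again, and let $\widetilde C$ be $C'$ with its columns scaled down accordingly. Now $\norm\rho_\infty^2\le\norm\rho^2/N$.

The matrix $C'C'^T-\widetilde C\widetilde C^T$ is positive semidefinite with trace at most $N\nu\le1/4$. Hence $\widetilde C\widetilde C^T$ has at most $K=32s^2$ eigenvalues below $\theta=1/4$. By~\eqref{eq:r2} and $G_{xx}\le2$,
\[
\norm{DGD}_F^2\le\norm\rho^2\Bigl(4\norm\rho_\infty^2+\eta^2\norm\rho_\infty^2+\frac{\eta^2}k\norm\rho^2\Bigr)\le\Bigl(\frac5N+\frac{\eta^2}k\Bigr)\norm\rho^4\le\frac{2\eta^2}k\norm\rho^4 .
\]
Lemma~\ref{lem:technical} now gives $1/2\le8\eta s/\sqrt k+8(\nu+\eta s/k)$. Thus $s=\Omega(\sqrt k/\eps)$.
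\end{proof}

\subsection{Arbitrary Hashing}

In the last part we can only show that a small constant fraction of the singular values are small. So we need to know that the columns of $A$ are spread over $\Omega(m)$ dimensions. This is a logarithmic factor more than Lemma~\ref{lem:net} provides.

\begin{lemma}\label{lem:frobenius}
With probability at least $0.99$, $\norm G_F\le137u/\sqrt m$.
\end{lemma}
\begin{proof}
Let $z,z'$ be independent standard Gaussian vectors in $\R^u$. By Markov's inequality, with probability at least $0.99$ over the sketch,
\[
\Pr_z\bigl[\,|z^T(G-I)z|>12\eps\norm z^2\,\bigr]\le100\sqrt\delta .
\]
Fix such a sketch. We have $\Pr[\norm z^2>4u]\le e^{-u/2}\le\sqrt\delta$. So the variable $Z=z^T(G-I)z-z'^T(G-I)z'$ satisfies $\Pr[|Z|>96\eps u]\le202e^{-p/2}$.

Let $\lambda$ be the vector of eigenvalues of $G-I$. Then $Z$ is distributed as $2\sum_i\lambda_ig_ig_i'$ for independent standard Gaussians $g_i,g_i'$. Given $g$, this is Gaussian with variance $4\sum_i\lambda_i^2g_i^2$. By the Paley--Zygmund inequality, the variance is at least $2\norm\lambda^2$ with probability at least $1/12$. Since $p$ is large,
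\[
\Pr\bigl[|Z|\ge\norm\lambda\sqrt{p/2}\bigr]\ge\tfrac1{12}e^{-p/4}>202e^{-p/2}.
\]
Hence $\norm{G-I}_F=\norm\lambda\le96\sqrt2\,\eps u/\sqrt p\le136u/\sqrt m$. Finally, $\norm I_F=\sqrt u\le u/\sqrt m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 4]
Fix an outcome for which Lemmas~\ref{lem:net} and~\ref{lem:frobenius} apply. Put $J=\lfloor u/(2M)\rfloor\ge u/(4M)$ and $\gamma=10^{-7}$. For a set $X$ of keys, let $C_X$ consist of the corresponding columns of $C$.

Choose $X$ to maximize $|X|-J\rank C_X$, and let $r=\rank C_X$. Comparing $X$ with $[u]$ shows that $|X|\ge u-JM\ge u/2$. Comparing it with its subsets shows, by Lemma~\ref{lem:edmonds}, that the columns of $C_X$ contain $J$ disjoint bases of their span.

Choose $r$ linearly independent rows of $C_X$. On these rows each basis forms an invertible integer matrix, whose determinant is at least $1$ in absolute value. Minkowski's inequality states that $\det(U+U')^{1/r}\ge\det U^{1/r}+\det U'^{1/r}$ for positive semidefinite $r\times r$ matrices. So the corresponding principal minor of $C_XC_X^T$ is at least $J^r$. The product of the $r$ non-zero eigenvalues is the sum of all $r\times r$ principal minors. Thus the non-zero eigenvalues of $C_XC_X^T/J$ have product at least $1$. Their sum is at most $us^2/J\le4Ms^2$.

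Let $\theta_0=(4es^2)^{-\kappa/\gamma}$. Suppose that $K_0$ of these eigenvalues are below $\theta_0$, and let $n=r-K_0\le M$. By the inequality of arithmetic and geometric means,
\[
1\le\theta_0^{K_0}\Bigl(\frac{4Ms^2}n\Bigr)^n\le\theta_0^{K_0}(4es^2)^M .
\]
Hence $K_0\le\gamma M/\kappa\le\gamma m$.

It remains to normalize the rows. Put $H=us^2/(\gamma m)$. At most $\gamma m$ rows of $C_X$ have squared norm above $H$. Let $\rho$ be the indicator vector of $X$, and obtain $\widetilde C$ from $CD$ by dividing each row by the larger of $\sqrt H$ and its own norm. Deleting the heavy rows changes $C_X^TC_X$ by a matrix of rank at most $\gamma m$. So $\widetilde C^T\widetilde C$, which has rank $r$, has at least $r-2\gamma m$ eigenvalues of size at least
\[
\theta:=\frac{J\theta_0}H\ge\frac{\gamma\theta_0}{4\kappa s^2}.
\]
We may therefore apply Lemma~\ref{lem:technical} with $K=2\gamma m$ and $\nu=s^2/H=\gamma m/u\le\eta/k$. By Lemma~\ref{lem:frobenius}, the first term of~\eqref{eq:technical} is at most $274\sqrt{2\gamma}<1/4$. This leaves $\theta\le16\eta s/k$, that is,
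\[
\frac k\eps\le\frac{1600\,\kappa s^3}\gamma\,(4es^2)^{\kappa/\gamma}.
\]
Since $\kappa\ge1$ and $s\ge1$, the right side is $(2s)^{O(\kappa)}$. As $k=\Omega(p/\log M)$, the claim follows.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AMM85} I.~Aharoni, B.~Maurey, and B.~S. Mityagin. Uniform embeddings of metric spaces and of Banach spaces into Hilbert spaces. \emph{Israel J. Math.}, 52, 1985.
\bibitem{AC09} N.~Ailon and B.~Chazelle. The fast Johnson-Lindenstrauss transform and approximate nearest neighbors. \emph{SIAM J. Comput.}, 39(1), 2009.
\bibitem{AY20} J.~Alman and H.~Yu. Faster update time for turnstile streaming algorithms. In \emph{SODA}, 2020.
\bibitem{AKR15} A.~Andoni, R.~Krauthgamer, and I.~Razenshteyn. Sketching and embedding are equivalent for norms. In \emph{STOC}, 2015.
\bibitem{BDWY11} B.~Barak, Z.~Dvir, A.~Wigderson, and A.~Yehudayoff. Rank bounds for design matrices with applications to combinatorial geometry and locally correctable codes. In \emph{STOC}, 2011.
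\bibitem{BDDW08} R.~Baraniuk, M.~Davenport, R.~DeVore, and M.~Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.}, 28(3), 2008.
\bibitem{CCF04} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. \emph{Theoret. Comput. Sci.}, 312(1), 2004.
\bibitem{Cohen16} M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.
\bibitem{DGW19} Z.~Dvir, A.~Golovnev, and O.~Weinstein. Static data structure lower bounds imply rigidity. In \emph{STOC}, 2019.
\bibitem{DSW14} Z.~Dvir, S.~Saraf, and A.~Wigderson. Improved rank bounds for design matrices and a new proof of Kelly's theorem. \emph{Forum Math. Sigma}, 2, 2014.
\bibitem{Edmonds65} J.~Edmonds. Lehman's switching game and a theorem of Tutte and Nash-Williams. \emph{J. Res. Nat. Bur. Standards}, 69B, 1965.
\bibitem{FHL23} O.~N. Fandina, M.~M. H{\o}gsgaard, and K.~G. Larsen. Barriers for faster dimensionality reduction. arXiv:2207.03304, 2022.
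\bibitem{FW26} Y.~Feng and D.~P. Woodruff. Fast approximate $\ell_p$ Chamfer distance via lopsided embeddings and structured JL. arXiv:2611.11151, 2026.
\bibitem{GPRW20} A.~Golovnev, G.~Posobin, O.~Regev, and O.~Weinstein. Polynomial data structure lower bounds in the group model. In \emph{FOCS}, 2020.
\bibitem{HKLNS23} M.~M. H{\o}gsgaard, L.~Kamma, K.~G. Larsen, J.~Nelson, and C.~Schwiegelshohn. Sparse dimensionality reduction revisited. arXiv:2302.06165, 2023.
\bibitem{HT23} J.~B.~T. Houen and M.~Thorup. A sparse Johnson-Lindenstrauss transform using fast hashing. In \emph{ICALP}, 2023.
\bibitem{Jag19} M.~Jagadeesan. Understanding sparse JL for feature hashing. In \emph{NeurIPS}, 2019.
\bibitem{JW13} T.~S. Jayram and D.~P. Woodruff. Optimal bounds for Johnson-Lindenstrauss transforms and streaming problems with subconstant error. \emph{ACM Trans. Algorithms}, 9(3), 2013.
\bibitem{JL84} W.~B. Johnson and J.~Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.}, 26, 1984.
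\bibitem{KMN11} D.~M. Kane, R.~Meka, and J.~Nelson. Almost optimal explicit Johnson-Lindenstrauss families. In \emph{RANDOM}, 2011.
\bibitem{KN14} D.~M. Kane and J.~Nelson. Sparser Johnson-Lindenstrauss transforms. \emph{J. ACM}, 61(1), 2014.
\bibitem{LN16} K.~G. Larsen and J.~Nelson. The Johnson-Lindenstrauss lemma is optimal for linear dimensionality reduction. In \emph{ICALP}, 2016.
\bibitem{LNN15} K.~G. Larsen, J.~Nelson, and H.~L. Nguyen. Time lower bounds for nonadaptive turnstile streaming algorithms. In \emph{STOC}, 2015.
\bibitem{Luck94} W.~L\"uck. Approximating $L^2$-invariants by their finite-dimensional analogues. \emph{Geom. Funct. Anal.}, 4(4), 1994.
\bibitem{NN13} J.~Nelson and H.~L. Nguyen. Sparsity lower bounds for dimensionality reducing maps. In \emph{STOC}, 2013.
\bibitem{TZ12} M.~Thorup and Y.~Zhang. Tabulation-based 5-independent hashing with applications to linear probing and second moment estimation. \emph{SIAM J. Comput.}, 41(2), 2012.
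\end{thebibliography}

\end{document}
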